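\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Size estimates for measurable inclusions in a Koiter shell of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent \textbf{Abstract.} We consider an isotropic elastic shell governed by the linear theory of Koiter, with a middle surface which is smooth but otherwise arbitrary. We bound the area of an unknown inclusion, from both sides, by means of the work done by one boundary load. Both bounds are linear for fat inclusions. For inclusions which are merely measurable the upper bound is logarithmic. Earlier results concern the shallow shell approximation. The obstacle for the full model is unique continuation, because the characteristic roots have variable multiplicity, equal to four at umbilic points. We prove quantitative unique continuation from every set of positive measure, under a restriction on the thickness which is automatically satisfied when Poisson's ratio is at least $1/7$. It also follows that a clamped shell is stabilized by damping on any set of positive area.

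\medskip

\noindent \textbf{Mathematics Subject Classification (2020):} 35R30, 35B60, 74K25.

\medskip

\noindent \textbf{Key words:} inverse problems, Koiter shells, size estimates, unique continuation, Carleman estimates.

\section{Introduction} \label{sec:intro}

Tanks, domes and hulls carry their loads through curvature, and a static test on such a structure excites stretching and bending at the same time. A damaged region can be described as an \textit{inclusion}, that is, an unknown subset $D$ of the middle surface on which the elastic moduli differ from the nominal ones. A single test is not expected to give a stable picture of $D$. One may still hope to estimate its area, by comparing the work $W$ done by the load with the work $W_0$ which the same load would do on the intact structure.

Estimates of this kind were first obtained for electrical conductors \cite{KSS97}, \cite{ARS00}, and later for Kirchhoff-Love plates \cite{MRV07}. Our starting point is the paper \cite{MRV18} by Morassi, Rosset and Vessella on fat inclusions in Reissner-Mindlin plates with Lipschitz boundary. There, $|W-W_0|$ is compared with the strain energy stored in $D$ by the intact plate. This energy is then bounded from below by a unique continuation estimate formulated for the energy density itself, and the boundary layer is controlled by a frequency of the load.

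For curved structures, the closest results are those of Di Cristo, Lin and Wang \cite{DLW13} on fat inclusions, and of Di Cristo, Lin, Vessella and Wang \cite{DLVW13} on general ones. Both papers use the \textit{shallow shell} approximation. In that model the bending strain is the Hessian of the transverse displacement, so that the principal part splits into a plane Lam\'e system and a bi-Laplacian. Closeness to a plane is also assumed in the controllability theorem of Miara and Valente \cite{MV99}. For the model of Koiter \cite{Ko70}, \cite{Ci00} on a general smooth, non-analytic surface, we know of no size estimate, and of no proof of even the weak unique continuation property. In this paper we establish both.

Let us describe the difficulty. Denote by $h$ the thickness and by $b$ the second fundamental form. In Koiter's model the bending strain contains first derivatives of the tangential displacement, multiplied by $b$, and these terms belong to the principal part. Up to a positive factor, the characteristic determinant in an orthonormal frame is
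\begin{equation} \label{eq:det}
|\xi|^4\left(|\xi|^4+\frac{h^2}{3}\left[(b\xi^\perp\cdot\xi^\perp)^2+\vartheta\,(b\xi^\perp\cdot\xi)^2\right]\right),
\end{equation}
where $\vartheta=(1-\nu)/2$ and $\nu$ is Poisson's ratio. Thus curvature makes an isotropic shell anisotropic at the highest order, however thin the shell is. The roots $\pm i$ are double where the principal curvatures differ, and quadruple at the umbilic points, which may form a complicated closed set. The classical uniqueness theorems \cite{Car39}, \cite{Cal58}, \cite{Ho59} allow at most double roots, and Pli\'s \cite{Pl61} showed that higher multiplicity can destroy uniqueness even for smooth coefficients. The results for plane anisotropic elasticity and for anisotropic plates in \cite{NW06}, \cite{MRV11} concern determinants of degree four, and do not cover \eqref{eq:det}.

We take the strains, rather than the displacement, as unknowns. They satisfy the equilibrium equations and the linearized equations of Gauss and Codazzi (see \cite{CGMS08} for this point of view). Our main observation is that a \textit{complex} linear combination of these equations has a div-curl structure with simple characteristics. Its coefficients depend on the principal curvatures only through the mean and Gaussian curvatures, so they stay smooth across the umbilic set. The result is a triangular system with two levels (Proposition \ref{prop:structure}). The use of an auxiliary unknown to obtain a triangular system is familiar from the Lam\'e system \cite{AM01}, and a system with two levels behaves in Carleman estimates like an operator with double characteristics \cite{Ho59}.

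To propagate smallness from a measurable set, we choose a Carleman weight which solves a Pucci equation with source on that set. Weights fitted to the solution were used in two dimensions by Donnelly and Fefferman \cite{DF90}. The quantitative information on our weight comes from a theorem of Evans \cite{Ev85} and of Fabes and Stroock \cite{FS84}. For scalar second order equations in any dimension, propagation of smallness from measurable sets is treated by other methods in \cite{LM18}.

Our main result (Theorem \ref{theo:main}) states that every measurable inclusion, stiffer or softer than the background and lying at a given distance from the edge, satisfies
\begin{equation*}
C_1\frac{|W-W_0|}{W_0}\leq |D|\leq C_2\left[\log\left(e+\frac{W_0}{|W-W_0|}\right)\right]^{-1/p},
\end{equation*}
and that the right hand side can be replaced by $C_3|W-W_0|/W_0$ when $D$ is fat.

Notation is fixed in Section \ref{sec:notation}, and Section \ref{sec:inverse} contains the assumptions and the main theorem. In Section \ref{sec:UC} we state the unique continuation estimate (Theorem \ref{theo:prop}) and deduce a lower bound for the strain energy on measurable sets. Sections \ref{sec:proof} and \ref{sec:proofUC} give the proofs of Theorems \ref{theo:main} and \ref{theo:prop}, respectively. Vibrating shells are considered in Section \ref{sec:vibr}.

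\section{Notation} \label{sec:notation}

Throughout, $\Omega\subset\R^2$ is a bounded Lipschitz domain and $\Omega_t=\{x\in\Omega \mid \dist(x,\partial\Omega)>t\}$. We write $B_r(x)$ for a disk, $B_r=B_r(0)$, $|E|$ for the Lebesgue measure of $E$ and $\chi_E$ for its characteristic function. The array of the first partial derivatives of $f$ is $\partial f$. Greek indices take the values $1,2$, and repeated indices are summed.

The middle surface is given by an immersion $X\in C^\infty(\overline\Omega,\R^3)$. Its unit normal is $n$, its area element is $dS$, and
\begin{equation*}
g_{\alpha\beta}=\partial_\alpha X\cdot\partial_\beta X,\qquad b_{\alpha\beta}=\partial_\alpha\partial_\beta X\cdot n .
\end{equation*}
The symbols $\nabla$, $\dv$, $\Delta$, $\tr$ and the products of tensors refer to the metric $g$, which is also used to raise and lower indices. As an endomorphism, $b$ satisfies
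\begin{equation} \label{eq:CH}
b^2=2Hb-KI,\qquad K\leq H^2,
\end{equation}
where $H$ and $K$ are the mean and the Gaussian curvature.

A displacement is written as $U=u^\alpha\partial_\alpha X+wn$. For a domain $G\subset\Omega$, let $\V(G)$ be the space of displacements with $u\in H^1(G,\R^2)$ and $w\in H^2(G)$. The membrane and bending strains are
\begin{align}
\gamma_{\alpha\beta}&=\tfrac12(\nabla_\alpha u_\beta+\nabla_\beta u_\alpha)-b_{\alpha\beta}w, \label{eq:gamma}\\
\rho_{\alpha\beta}&=\nabla_\alpha\nabla_\beta w-b_\alpha^\sigma b_{\sigma\beta}w+b_\alpha^\sigma\nabla_\beta u_\sigma+b_\beta^\sigma\nabla_\alpha u_\sigma+(\nabla_\alpha b_\beta^\sigma)u_\sigma . \label{eq:rho}
\end{align}
The tensors $2\gamma$ and $\rho$ are the derivatives at $t=0$ of the first and second fundamental forms of $X+tU$ \cite[Chapter 2]{Ci00}. We set
\begin{equation*}
\Sigma=\Sigma(U)=(\gamma,\rho),\qquad \E=\E(U)=\left(|\gamma|^2+|\rho|^2\right)^{1/2}.
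\end{equation*}

Let $\mathcal R=\{c_1+c_2\times X \mid c_1,c_2\in\R^3\}$ be the space of rigid displacements. On a Lipschitz domain $G\subset\Omega$ the kernel of $\Sigma$ is $\mathcal R$, and Korn's inequality holds modulo $\mathcal R$ (see \cite{BC76}, \cite[Section 2.6]{Ci00}). We use it in the following form. Fix a disk $B_*\subset\subset\Omega$. If $B_*\subset G$ and $U$ is orthogonal to $\mathcal R$ in $L^2(B_*)$, then
\begin{equation} \label{eq:korn}
\|U\|_{\V(G)}\leq C_G\|\E(U)\|_{L^2(G)} .
\end{equation}

\section{The inverse problem} \label{sec:inverse}

The \textit{reference} shell has constant thickness $h$ and Lam\'e moduli $\lambda,\mu\in C^\infty(\overline\Omega)$, with $\mu>0$ and $2\mu+3\lambda>0$ in $\overline\Omega$. Put
\begin{equation*}
k=\frac{h^2}{12},\qquad \nu=\frac{\lambda}{2(\lambda+\mu)},\qquad \vartheta=\frac{1-\nu}{2}\in(0,1).
\end{equation*}
The plane stress tensor and the energy density of Koiter are
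\begin{equation*}
\C\gamma=\frac{2\lambda\mu}{\lambda+2\mu}(\tr\gamma)g+2\mu\gamma,\qquad
\K\Sigma\cdot\Sigma=h\left(\C\gamma\cdot\gamma+k\,\C\rho\cdot\rho\right).
\end{equation*}
The latter is comparable to $\E^2$. We assume that
\begin{equation} \label{eq:thin}
h^2H^2<3\,\frac{1+\nu}{1-\nu},\quad\hbox{that is,}\quad 4k\vartheta H^2<1-\vartheta,\qquad\hbox{in }\overline\Omega .
\end{equation}

\begin{rem}
The map $(x,t)\mapsto X(x)+tn(x)$, $|t|\leq h/2$, describes a three-dimensional body only if the principal curvatures satisfy $h|\kappa_i|<2$. In that case \eqref{eq:thin} holds as soon as $\nu\geq1/7$. For any $\nu\geq0$ it holds if $h|H|<\sqrt3$. No condition is placed on $K$ or on the umbilic set.
\end{rem}

A force field $\overline F\in L^2(\partial\Omega,\R^3)$ and a couple field $\overline M\in L^2(\partial\Omega,\R^2)$ act on the edge. Their work on a displacement $U$ is
\begin{equation*}
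\ell(U)=\int_{\partial\Omega}\overline F\cdot U+\overline M^\alpha(\partial_\alpha w+b_\alpha^\sigma u_\sigma).
\end{equation*}
We require that $\ell$ vanish on $\mathcal R$, but not on the whole of $\V(\Omega)$. By \eqref{eq:korn} there is $U_0\in\V(\Omega)$, unique modulo $\mathcal R$, such that
\begin{equation} \label{eq:ref}
a(U_0,U'):=\int_\Omega\K\Sigma(U_0)\cdot\Sigma(U')\,dS=\ell(U')\qquad\hbox{for all }U'\in\V(\Omega).
\end{equation}
Let $W_0=\ell(U_0)>0$. The oscillation of the load is measured by a number $\F\geq1$ such that
\begin{equation} \label{eq:freq}
\|\overline F\|_{L^2(\partial\Omega)}+\|\overline M\|_{L^2(\partial\Omega)}\leq \F\,W_0^{1/2}.
\end{equation}
Since $W_0^{1/2}$ is comparable to the dual norm of $\ell$, this is a bound on a ratio of two norms of the data.

The inclusion is a measurable set
\begin{equation} \label{eq:inside}
D\subset\Omega_{d_0},\qquad d_0>0 .
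\end{equation}
On $D$ the tensor $\K$ is replaced by a symmetric measurable tensor $\widetilde\K$, which may be anisotropic and may couple $\gamma$ and $\rho$. For some $\eta\in(0,1)$ we assume that, in the sense of quadratic forms, either
\begin{equation} \label{eq:stiff}
(1+\eta)\K\leq\widetilde\K\leq\eta^{-1}\K\quad\hbox{a.e. in }D,
\end{equation}
or
\begin{equation} \label{eq:soft}
\eta\K\leq\widetilde\K\leq(1-\eta)\K\quad\hbox{a.e. in }D .
\end{equation}
Let $\widetilde a$ be the bilinear form associated with $\chi_{\Omega\setminus D}\K+\chi_D\widetilde\K$. Let $U_D$ solve $\widetilde a(U_D,\cdot)=\ell$, and put $W=\ell(U_D)$.

Except in the general statements of Section \ref{sec:proofUC}, all constants may depend on the reference shell, that is, on $\Omega$, $X$, $h$, $\lambda$, $\mu$. Any further dependence is indicated.

\begin{theo} \label{theo:main}
Assume \eqref{eq:thin}, \eqref{eq:freq}, \eqref{eq:inside}, and one of \eqref{eq:stiff}, \eqref{eq:soft}. Then
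\begin{equation} \label{eq:main}
C_1\frac{|W-W_0|}{W_0}\leq|D|\leq C_2\left[\log\left(e+\frac{W_0}{|W-W_0|}\right)\right]^{-1/p},
\end{equation}
where the last expression is zero if $W=W_0$. If in addition, for some $h_1>0$,
\begin{equation} \label{eq:fat}
\left|\{x\in D\mid\dist(x,\partial D)>h_1\}\right|\geq\tfrac12|D|,
\end{equation}
then
\begin{equation} \label{eq:mainfat}
|D|\leq C_3\frac{|W-W_0|}{W_0}.
\end{equation}
The exponent $p>0$ depends only on the reference shell. The constant $C_1>0$ depends also on $\eta$ and $d_0$, the constant $C_2$ on $\eta$, $d_0$, $\F$, and $C_3$ on $\eta$, $d_0$, $\F$, $h_1$.
\end{theo}

\begin{rem}
By the lower bound in \eqref{eq:main}, the rate in \eqref{eq:mainfat} is optimal. In the shallow shell model a power bound holds for general inclusions \cite{DLVW13}. We do not know whether the logarithm in \eqref{eq:main} can be improved for Koiter's model. We have not tried to minimize the smoothness of the data.
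\end{rem}

\section{Unique continuation estimates} \label{sec:UC}

By a \textit{solution} we mean $U\in\V(\Omega)$ such that $a(U,U')=0$ for every smooth $U'$ with compact support in $\Omega$. No boundary condition is imposed. The corresponding system is elliptic in the sense of Douglis and Nirenberg \cite{DN55}, so that solutions are smooth in $\Omega$ and satisfy interior estimates. Subtracting a rigid displacement changes neither the equation nor the strains. As in \cite{MRV18}, we may therefore combine the interior estimates with Korn's inequality \eqref{eq:korn}, and we obtain
\begin{equation} \label{eq:interior}
\|\Sigma\|_{C^2(\overline G)}\leq C_G\|\E\|_{L^2(\Omega)}\qquad\hbox{for every }G\subset\subset\Omega .
\end{equation}

The next theorem is the central result of the paper. It is proved in Section \ref{sec:proofUC}.

\begin{theo}[Propagation of smallness] \label{theo:prop}
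Assume \eqref{eq:thin}. There is $m>0$ with the following property. For every domain $G\subset\subset\Omega$ there are $C,c>0$ such that, for every solution $U$ and every measurable $E\subset G$ with $|E|>0$,
\begin{equation} \label{eq:prop}
\|\E\|_{L^\infty(G)}\leq C|E|^{-m}\,\|\E\|_{L^2(E)}^{\theta}\,\|\E\|_{L^2(\Omega)}^{1-\theta},\qquad\theta=c|E|^m\in(0,1).
\end{equation}
In particular, a solution whose strains vanish on a set of positive measure is a rigid displacement.
\end{theo}

When $E$ and $G$ are concentric disks, \eqref{eq:prop} gives a three spheres inequality for the strain energy. For the solution of \eqref{eq:ref} we deduce a lower bound. The treatment of the boundary layer is modelled on \cite[Section 6]{MRV18}.

\begin{theo}[Lipschitz propagation of smallness] \label{theo:LPS}
Assume \eqref{eq:thin} and \eqref{eq:freq}, and let $p=m+1$. For every measurable $E\subset\Omega_{d_0}$ with $|E|>0$,
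\begin{equation} \label{eq:LPS}
\int_E\E^2(U_0)\geq\exp\left(-C|E|^{-p}\right)W_0,
\end{equation}
where $C$ depends on $d_0$ and $\F$.
\end{theo}

\begin{proof}
Normalize $U_0$ to be orthogonal to $\mathcal R$ in $L^2(B_*)$, and let $J=(u,w,\partial w)$ be formed with its components. By \eqref{eq:korn} and \eqref{eq:ref}, $\|J\|_{H^1(\Omega)}\leq CW_0^{1/2}$. The trace inequality \cite[Theorem 1.5.1.10]{Gr85} and \eqref{eq:freq} give
\begin{equation*}
W_0=\ell(U_0)\leq C\F W_0^{1/2}\|J\|_{L^2(\partial\Omega)}\leq C\F W_0^{1/2}\|J\|_{L^2(\Omega)}^{1/2}\|J\|_{H^1(\Omega)}^{1/2}.
\end{equation*}
Hence
\begin{equation} \label{eq:low}
W_0^{1/2}\leq C\F^2\|J\|_{L^2(\Omega)} .
\end{equation}
For any $G\subset\Omega$, the embedding $H^1\subset L^4$ yields
\begin{equation*}
\|J\|_{L^2(\Omega\setminus G)}\leq C|\Omega\setminus G|^{1/4}W_0^{1/2}.
\end{equation*}
Choose a smooth domain $G\subset\subset\Omega$ containing $B_*\cup\Omega_{d_0}$, with $|\Omega\setminus G|\leq c\F^{-8}$ and $c$ small. This choice depends on the load only through $\F$. The contribution of $\Omega\setminus G$ to \eqref{eq:low} can now be absorbed on the left. By \eqref{eq:korn} in $G$,
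\begin{equation*}
W_0^{1/2}\leq C\F^2\|J\|_{L^2(G)}\leq C_G\F^2\|\E(U_0)\|_{L^2(G)} .
\end{equation*}
Since $\|\E(U_0)\|^2_{L^2(\Omega)}$ is comparable to $W_0$, Theorem \ref{theo:prop} gives
\begin{equation*}
1\leq C|E|^{-m}\left(W_0^{-1}\int_E\E^2(U_0)\right)^{c|E|^m/2}.
\end{equation*}
Taking logarithms and using $|E|\leq|\Omega|$, we obtain \eqref{eq:LPS}.
\end{proof}

\section{Proof of Theorem \ref{theo:main}} \label{sec:proof}

The link between the measurement and the inclusion is the following version of the energy inequalities of \cite{KSS97}, \cite{ARS00}, \cite{MRV18}.

\begin{lem}[Energy Lemma] \label{lem:energy}
Let $I_D=\int_D\K\Sigma(U_0)\cdot\Sigma(U_0)\,dS$. If \eqref{eq:stiff} or \eqref{eq:soft} holds, then
\begin{equation*}
\frac\eta2\,I_D\leq|W-W_0|\leq\frac1\eta\,I_D .
\end{equation*}
\end{lem}

\begin{proof}
Let $U'=U_D-U_0$. Expanding $\widetilde a(U',U')$ and $a(U',U')$, and using the two variational problems, we find
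\begin{align}
W_0-W&=(\widetilde a-a)(U_0,U_0)-\widetilde a(U',U'), \label{eq:id1}\\
W_0-W&=(\widetilde a-a)(U_D,U_D)+a(U',U'). \label{eq:id2}
\end{align}
Write $[U]^2=\int_D\K\Sigma(U)\cdot\Sigma(U)\,dS$. Under \eqref{eq:stiff}, these identities give
\begin{equation*}
\frac\eta2I_D\leq\eta[U_D]^2+[U']^2\leq W_0-W\leq\left(\frac1\eta-1\right)I_D .
\end{equation*}
Under \eqref{eq:soft}, they give
\begin{equation*}
\eta I_D\leq W-W_0\leq(1-\eta)[U_D]^2-[U']^2\leq\frac{1-\eta}{\eta}I_D,
\end{equation*}
because $[U_D]^2\leq\eta^{-1}[U_0]^2+(1-\eta)^{-1}[U']^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By \eqref{eq:inside} and \eqref{eq:interior}, $I_D\leq C|D|W_0$. Together with Lemma \ref{lem:energy}, this proves the lower bound in \eqref{eq:main}.

For the upper bounds we may assume $|D|>0$. Lemma \ref{lem:energy} and Theorem \ref{theo:LPS}, with $E=D$, give
\begin{equation*}
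\frac{|W-W_0|}{W_0}\geq c\exp\left(-C|D|^{-p}\right).
\end{equation*}
As $|D|\leq|\Omega|$, it follows that $\log(e+W_0/|W-W_0|)\leq C|D|^{-p}$. This is the upper bound in \eqref{eq:main}.

Finally, assume \eqref{eq:fat}, and call $D'$ the set appearing there. Take a maximal family of disjoint disks of radius $h_1$ with centers in $D'$. They are contained in $D$, and the concentric disks of radius $2h_1$ cover $D'$. So there are at least $|D|/(8\pi h_1^2)$ of them. Applying Theorem \ref{theo:LPS} to each one we get $I_D\geq c|D|W_0$, and \eqref{eq:mainfat} follows from Lemma \ref{lem:energy}.
\end{proof}

\section{Proof of Theorem \ref{theo:prop}} \label{sec:proofUC}

Let $\Lambda\geq1$. A field $A$ of complex $2\times2$ matrices is called \textit{admissible} if it has Lipschitz constant at most $\Lambda$ and
\begin{equation*}
|A|\leq\Lambda,\qquad\re\,(Av\cdot\overline v)\geq\Lambda^{-1}|v|^2\quad\hbox{for all }v\in\C^2 .
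\end{equation*}
For a complex vector field $V=(V^1,V^2)$ we define
\begin{equation*}
L_AV=\left(\partial_1V^1+\partial_2V^2,\ \partial_1(AV)_2-\partial_2(AV)_1\right).
\end{equation*}
We shall consider lists $Y$ of at most $\Lambda$ vector fields, each with its own admissible matrix. We write $LY$ for the list obtained by applying to each field the corresponding operator. A pair $(Y,Z)$ of such lists, of class $C^1$, is called a \textit{triangular system} if
\begin{equation} \label{eq:tri}
|LY|\leq\Lambda\left(|Y|+|Z|\right),\qquad|LZ|\leq\Lambda\left(|Y|+|\partial Y|+|Z|\right).
\end{equation}
The theorem rests on two propositions.

\begin{prop} \label{prop:structure}
Assume \eqref{eq:thin}. There is $\Lambda$, depending only on the reference shell, such that every solution $U$ gives rise to a triangular system $(Y,Z)$ in $\Omega$. The list $Y$ consists of the columns of $\gamma$ and $\rho$, and $Z$ is a linear expression in $\Sigma$ and $\partial\Sigma$ with coefficients in $C^\infty(\overline\Omega)$.
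\end{prop}

\begin{prop} \label{prop:tri}
Let $G\subset\subset G_1$ be bounded plane domains, and let $(Y,Z)$ be a triangular system with
\begin{equation} \label{eq:norm}
|Y|+|Z|+|\partial Y|+|\partial Z|\leq1\quad\hbox{in }G_1 .
\end{equation}
Let $\epsilon>0$. If $|Y|+|Z|\leq\epsilon$ on a measurable set $E\subset G$ with $|E|>0$, then
\begin{equation*}
|Y|+|Z|\leq C|E|^{-m}\epsilon^{\,c|E|^m}\quad\hbox{in }G .
\end{equation*}
Here $m>0$ depends only on $\Lambda$, whereas $C,c>0$ depend on $\Lambda$, $G$, $G_1$, and $c|G|^m<1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:prop}]
Normalize $\|\E\|_{L^2(\Omega)}=1$ and take a domain $G_1$ with $G\subset\subset G_1\subset\subset\Omega$. By \eqref{eq:interior}, the system given by Proposition \ref{prop:structure} satisfies \eqref{eq:norm} after division by a constant. Let $\|\E\|_{L^2(E)}\leq\epsilon$, with $0<\epsilon\leq1$. By Chebyshev's inequality,
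\begin{equation*}
|\Sigma|\leq s:=2\epsilon|E|^{-1/2}
\end{equation*}
on $E$, outside a subset of measure at most $|E|/4$.

We also need $\partial\Sigma$ to be small. Let $f$ be a component of $\Sigma$, multiplied by a cut-off function equal to one near $\overline G$, so that $\|f\|_{C^2(\R^2)}\leq C_0$. We claim that
\begin{equation} \label{eq:sub}
\left|\{|f|\leq s,\ |\partial_jf|\geq t\}\right|\leq Cs\,t^{-2},\qquad 0<t\leq1,\quad j=1,2.
\end{equation}
Indeed, on each line parallel to the $x_j$-axis, cover the support of $f$ by at most $C/t$ intervals of length $t/(2C_0)$. If $|\partial_jf|\geq t$ somewhere in one of them, then $|\partial_jf|\geq t/2$ throughout it, and there the set $\{|f|\leq s\}$ has length at most $4s/t$. Fubini's theorem gives \eqref{eq:sub}.

Take $t=C(s/|E|)^{1/2}$ with $C$ large. If $t\leq1$, then \eqref{eq:sub} shows that $|\partial\Sigma|\leq Ct$ after discarding a further subset of measure at most $|E|/4$. If $t>1$, the same bound follows from \eqref{eq:interior}. Thus
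\begin{equation*}
|Y|+|Z|\leq C\epsilon^{1/2}|E|^{-3/4}
\end{equation*}
on a subset of $E$ of measure $|E|/2$. Since $|E|^{-c|E|^m}$ is bounded, Proposition \ref{prop:tri} yields \eqref{eq:prop}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
We write $\equiv$ for equality up to a linear expression in $\Sigma$ with coefficients in $C^\infty(\overline\Omega)$. We write $O_1$ for a quantity bounded by $C(|\Sigma|+|\partial\Sigma|)$. The first derivatives of a term neglected in $\equiv$ are therefore $O_1$. Introduce the real vector fields
\begin{equation*}
P=\nabla\tr\gamma,\quad Q=2(\dv\gamma-\nabla\tr\gamma),\quad S=\nabla\tr\rho,\quad T=\dv\rho-\nabla\tr\rho .
\end{equation*}

\textit{Step 1: equilibrium.} Insert \eqref{eq:gamma}, \eqref{eq:rho} in $a(U,U')=0$ and integrate by parts. The tangential and the normal components of $U'$ give, respectively,
\begin{equation} \label{eq:equil}
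\dv\C\gamma+2k\,b\,\dv\C\rho\equiv0,\qquad\dv\dv\C\rho\equiv0 .
\end{equation}
Since $2\lambda\mu/(\lambda+2\mu)+2\mu=\mu/\vartheta$, we have
\begin{equation*}
\dv\C\gamma\equiv\frac\mu\vartheta(P+\vartheta Q),\qquad\dv\C\rho\equiv\frac\mu\vartheta(S+2\vartheta T).
\end{equation*}
Hence
\begin{gather}
P+\vartheta Q+2k\,b\,(S+2\vartheta T)\equiv0, \label{eq:E1}\\
\dv S+2\vartheta\dv T=O_1 . \label{eq:E2}
\end{gather}

\textit{Step 2: compatibility.} Along the family $X+tU$, the Christoffel symbols have the derivative
\begin{equation*}
\dot\Gamma^\tau_{\alpha\sigma}=\nabla_\alpha\gamma^\tau_\sigma+\nabla_\sigma\gamma^\tau_\alpha-\nabla^\tau\gamma_{\alpha\sigma}
\end{equation*}
at $t=0$. Differentiating the Codazzi equation $\nabla_\alpha b_{\beta\sigma}=\nabla_\beta b_{\alpha\sigma}$ in $t$, we get
\begin{equation*}
\nabla_\alpha\rho_{\beta\sigma}-\nabla_\beta\rho_{\alpha\sigma}=\dot\Gamma^\tau_{\alpha\sigma}b_{\beta\tau}-\dot\Gamma^\tau_{\beta\sigma}b_{\alpha\tau}.
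\end{equation*}
Contraction with $g^{\alpha\sigma}$ gives
\begin{equation} \label{eq:cod}
T=b\,(2\dv\gamma-\nabla\tr\gamma)-b^{\sigma\tau}\nabla\gamma_{\sigma\tau}\equiv b\,(P+Q)-\nabla(b\cdot\gamma).
\end{equation}
The Gauss equation says that the Ricci tensor is $Kg$, with $K=\det(b_{\alpha\beta})/\det(g_{\alpha\beta})$. The $t$-derivative of $Kg$ is linear in $\Sigma$, and commuting two covariant derivatives of $\gamma$ produces multiples of $\gamma$. The formula for the variation of the Ricci tensor thus yields
\begin{equation} \label{eq:gauss}
\nabla_\alpha(\dv\gamma)_\beta+\nabla_\beta(\dv\gamma)_\alpha-\nabla_\alpha\nabla_\beta\tr\gamma-\Delta\gamma_{\alpha\beta}\equiv0 .
\end{equation}
The trace of the left hand side of \eqref{eq:gauss} is $\dv Q$. By the equality in \eqref{eq:cod}, its contraction with $b^{\alpha\beta}$ is $\dv T+O_1$. Using \eqref{eq:E2} as well, we conclude that
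\begin{equation} \label{eq:divs}
\dv Q=O_1,\qquad\dv T=O_1,\qquad\dv S=O_1 .
\end{equation}

\textit{Step 3: a complex combination.} Put $d=1-4k\vartheta K$. By \eqref{eq:CH} and \eqref{eq:thin}, $d>\vartheta$ and
\begin{equation*}
q:=\frac{(1-\vartheta)d}{4k\vartheta^2}-H^2\geq\frac{1-\vartheta-4k\vartheta H^2}{4k\vartheta^2}>0\quad\hbox{in }\overline\Omega .
\end{equation*}
Consequently
\begin{equation*}
\zeta=-H+i\sqrt q,\qquad\omega=\frac{\vartheta\zeta}{d},\qquad\mathcal A=I+4k\vartheta\,(\zeta I+b)\,b
\end{equation*}
are smooth in $\overline\Omega$, and $\im\omega$ has a positive lower bound. By \eqref{eq:CH} and $\zeta+2H=-\overline\zeta$, we have $\mathcal A=dI-4k\vartheta\overline\zeta\,b$. Since $4k\vartheta^2|\zeta|^2=(1-\vartheta)d$, this gives
\begin{equation} \label{eq:key}
\omega\mathcal A=\vartheta\zeta I-(1-\vartheta)\,b .
\end{equation}
The real and imaginary parts of $\mathcal A$ are symmetric with respect to $g$. The eigenvalues of the real part are
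\begin{equation} \label{eq:pos}
1+4k\vartheta\kappa_i(\kappa_i-H)\geq1-k\vartheta H^2\geq\tfrac34 .
\end{equation}
Hence the matrix $g\mathcal A$ is admissible for a suitable $\Lambda$.

Apply $\zeta I+b$ to \eqref{eq:E1} and add the relation $T-b(P+Q)+\nabla(b\cdot\gamma)\equiv0$ from \eqref{eq:cod}. The terms $bP$ cancel, and we are left with
\begin{equation*}
\zeta P+\left(\vartheta\zeta I-(1-\vartheta)b\right)Q+\mathcal AT+\frac1{2\vartheta}(\mathcal A-I)S+\nabla(b\cdot\gamma)\equiv0 .
\end{equation*}
In view of \eqref{eq:key}, the complex vector field
\begin{equation*}
V=\omega Q+T+\frac1{2\vartheta}S
\end{equation*}
satisfies
\begin{equation} \label{eq:grad}
\mathcal AV\equiv-\nabla\left(\zeta\tr\gamma+b\cdot\gamma-\frac1{2\vartheta}\tr\rho\right).
\end{equation}

\textit{Step 4: the triangular system.} Let $Z=(S,V)$, in contravariant components, with matrices $g$ and $g\mathcal A$. By \eqref{eq:divs}, the divergences of $S$ and $V$ are $O_1$. The form $gS$ is exact. By \eqref{eq:grad}, the curl of $g\mathcal AV$ is $O_1$. Thus $LZ=O_1$, which is the second inequality in \eqref{eq:tri}.

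Conversely, $Q=\im V/\im\omega$. We then recover $T$ from $\re V$, and $P$ from \eqref{eq:E1}. Therefore
\begin{equation} \label{eq:recover}
|P|+|Q|+|S|+|T|\leq C\left(|\Sigma|+|Z|\right).
\end{equation}
Let $Y$ consist of the four vector fields $(\gamma^\alpha_\sigma)_\alpha$, $(\rho^\alpha_\sigma)_\alpha$, $\sigma=1,2$, each with matrix $g$. Their divergences are controlled by \eqref{eq:recover}, because $\dv\gamma=P+Q/2$ and $\dv\rho=S+T$. Their curls are controlled too. Indeed, in two dimensions the tensor $\nabla_\alpha\rho_{\beta\sigma}-\nabla_\beta\rho_{\alpha\sigma}$ is determined by its contraction, so that
\begin{equation*}
\nabla_\alpha\rho_{\beta\sigma}-\nabla_\beta\rho_{\alpha\sigma}=g_{\alpha\sigma}T_\beta-g_{\beta\sigma}T_\alpha ,
\end{equation*}
and the same identity holds for $\gamma$ with $Q/2$ in place of $T$. This proves the first inequality in \eqref{eq:tri}.
\end{proof}

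Proposition \ref{prop:tri} requires two lemmas. The first one is a Carleman estimate in which the weight may fail to be convex on a set $E$, at the price of an observation term. Given $\Lambda_1>1$, we denote by
\begin{equation*}
\mathcal P(N)=\inf\left\{\tr(\mathsf aN)\mid\Lambda_1^{-1}I\leq\mathsf a\leq\Lambda_1I\right\}
\end{equation*}
the minimal Pucci operator on real symmetric matrices. Until the end of this section all operations are Euclidean.

\begin{lem} \label{lem:carleman}
There are $\Lambda_1>1$ and $c,C>0$, depending only on $\Lambda$, such that the following holds. Let $M\geq1$, let $E\subset B_4$ be measurable, and let $\varphi\in C^2(B_4)$ satisfy
\begin{equation} \label{eq:weight}
|\partial\varphi|\leq M,\qquad\mathcal P(\partial^2\varphi)\geq1-M\chi_E .
\end{equation}
Let $A$ be admissible in $B_4$, with Lipschitz constant at most $c/M$. Then, for $\tau\geq1$ and $V\in C^1_0(B_4,\C^2)$,
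\begin{equation} \label{eq:carleman}
\tau\|V\|_\tau^2+\frac1{\tau M^2}\|\partial V\|_\tau^2\leq C\left(\|L_AV\|_\tau^2+\tau M\|\chi_EV\|_\tau^2\right),
\end{equation}
where $\|f\|_\tau=\|e^{\tau\varphi}f\|_{L^2(B_4)}$.
\end{lem}

\begin{proof}
Let $\sigma\leq c/M$ be the Lipschitz constant of $A$. The polynomial
\begin{equation*}
A_{11}z^2-(A_{12}+A_{21})z+A_{22}
\end{equation*}
has no real roots. Deforming $A$ linearly into $I$, we see that it has one root in each open half-plane. By compactness these roots $z_\pm$ satisfy $|z_\pm|\leq C$ and $\pm\im z_\pm\geq1/C$. They have Lipschitz constant at most $C\sigma$. Solving for $\partial_2V$ in the definition of $L_AV$, we get
\begin{equation*}
\partial_2V^1=(z_++z_-)\partial_1V^1+z_+z_-\partial_1V^2+r_1,\qquad\partial_2V^2=-\partial_1V^1+r_2,
\end{equation*}
with $|r_j|\leq C(|L_AV|+\sigma|V|)$. Hence $f_\pm=V^1+z_\mp V^2$ satisfy
\begin{equation*}
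|(\partial_2-z_\pm\partial_1)f_\pm|\leq C\left(|L_AV|+\sigma|V|\right).
\end{equation*}
For small $c$ the terms containing $\sigma|V|$ can be absorbed. It is thus enough to prove \eqref{eq:carleman} for a compactly supported Lipschitz function $f$ and the operator $\partial_2-z\partial_1$, where $z$ is either root.

Write $\partial_2-z\partial_1=X_1+iX_2$, with the real vector fields $X_1=\partial_2-(\re z)\partial_1$ and $X_2=-(\im z)\partial_1$. Choose $\Lambda_1$ so that the eigenvalues of $\mathsf a=X_1\otimes X_1+X_2\otimes X_2$ lie in $[\Lambda_1^{-1},\Lambda_1]$. For $v=e^{\tau\varphi}f$ we have $e^{\tau\varphi}(X_1+iX_2)f=v_1+v_2$, where
\begin{equation*}
v_1=X_1v-i\tau(X_2\varphi)v,\qquad v_2=iX_2v-\tau(X_1\varphi)v .
\end{equation*}
A direct expansion gives
\begin{equation*}
2\re\int v_1\overline{v_2}=2\int(\im z)\im(\partial_1v\,\partial_2\overline v)-\tau\sum_{j=1}^2\int(X_j\varphi)\,X_j|v|^2 .
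\end{equation*}
Here $2i\im(\partial_1v\,\partial_2\overline v)=\partial_1(v\,\partial_2\overline v)-\partial_2(v\,\partial_1\overline v)$. Integrating by parts in both terms, first for smooth $v$ and then by density, we obtain
\begin{equation*}
2\re\int v_1\overline{v_2}\geq\tau\int\left(\tr(\mathsf a\,\partial^2\varphi)-C\sigma M\right)|v|^2-C\sigma\int|v||\partial v| .
\end{equation*}
Moreover,
\begin{equation} \label{eq:ell}
|\partial v|+e^{\tau\varphi}|\partial f|\leq C\left(|v_1|+|v_2|+\tau M|v|\right).
\end{equation}
Since $\sigma\leq1\leq\tau M$, it follows that
\begin{equation*}
C\sigma|v||\partial v|\leq\tfrac12\left(|v_1|^2+|v_2|^2\right)+C\sigma M\tau|v|^2 .
\end{equation*}
For small $c$, \eqref{eq:weight} now gives
\begin{equation*}
\frac12\int\left(|v_1|^2+|v_2|^2+\tau|v|^2\right)\leq\int|v_1+v_2|^2+\tau M\int_E|v|^2 .
\end{equation*}
This is the bound for $f$. The bound for $\partial f$ follows from \eqref{eq:ell}.
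\end{proof}

To construct the weight we use the following result of Evans \cite{Ev85} and of Fabes and Stroock \cite{FS84}. There are $c_0,m_0>0$, depending only on $\Lambda_1$, such that, for measurable $E_0\subset B_1$ and $v\in C^2(B_4)$,
\begin{equation} \label{eq:FS}
v\geq0,\quad\mathcal P(\partial^2v)\leq-\chi_{E_0}\ \hbox{ in }B_4\quad\Longrightarrow\quad v\geq c_0|E_0|^{m_0}\ \hbox{ in }B_2 .
\end{equation}

\begin{lem} \label{lem:weight}
Let $0<\delta\leq\pi$, and let $E\subset B_1$ be open with $|E|\geq\delta$. There is $\varphi\in C^2(B_4)$ which satisfies \eqref{eq:weight} with $M=M(\delta):=C\delta^{-m_0}\geq1$, and such that
\begin{equation*}
\varphi\leq M\ \hbox{ in }B_4,\qquad\varphi\geq1\ \hbox{ in }B_2,\qquad\varphi\leq0\ \hbox{ in }B_4\setminus B_{4-1/M}.
\end{equation*}
The constant $C$ depends only on $\Lambda_1$.
\end{lem}

\begin{proof}
Take $f\in C^\infty_0(E)$ with $0\leq f\leq1$ and $f=1$ on a compact set of measure at least $\delta/2$. The operator $\mathcal P$ is concave and uniformly elliptic, so the problem
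\begin{equation*}
\mathcal P(\partial^2v)=-f\ \hbox{ in }B_4,\qquad v=0\ \hbox{ on }\partial B_4,
\end{equation*}
has a solution $v\in C^2(B_4)\cap C(\overline{B_4})$ \cite[Chapters 6, 8, 9]{CC95}. Comparison with $0$ and with $\Lambda_1(16-|y|^2)/4$ shows that
\begin{equation*}
0\leq v(y)\leq2\Lambda_1(4-|y|).
\end{equation*}
The interior gradient estimate \cite[Chapter 8]{CC95}, in the disk of center $y$ and radius $(4-|y|)/2$, then gives $|\partial v(y)|\leq C$. This constant does not depend on $f$, since only $\|f\|_{L^\infty}$ enters. By \eqref{eq:FS}, $v\geq c_0(\delta/2)^{m_0}$ in $B_2$. Set
\begin{equation*}
M_0=\frac{6\Lambda_1+1}{c_0(\delta/2)^{m_0}},\qquad\varphi=M_0v+\frac{\Lambda_1}4|y|^2-6\Lambda_1 .
\end{equation*}
Since $\mathcal P$ is superadditive, $\mathcal P(\partial^2\varphi)\geq1-M_0f$. Furthermore, $\varphi\geq1$ in $B_2$, and $\varphi\leq0$ for $|y|\geq4-1/M_0$. All the assertions hold with $M=CM_0$.
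\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
We may assume $\epsilon<1$.

\textit{Step 1: a local estimate.} We claim that there is $c_1\in(0,1)$, depending only on $\Lambda$, with the following property. Let $0<\delta\leq\pi$, $M=M(\delta)$, $R\leq c_1/M$ and $B_{4R}(x_0)\subset G_1$. If $|Y|+|Z|\leq\epsilon$ on a subset of $B_R(x_0)$ of measure at least $\delta R^2$, then
\begin{equation} \label{eq:local}
\sup_{B_{2R}(x_0)}\left(|Y|+|Z|\right)\leq CMR^{-1}\epsilon^{1/(8M)} .
\end{equation}

To prove it, put $\widehat Y(y)=Y(x_0+Ry)$ and $\widehat Z(y)=RZ(x_0+Ry)$ for $y\in B_4$. The rescaled matrices have Lipschitz constant at most $\Lambda R$, and \eqref{eq:tri} implies
\begin{equation} \label{eq:scaled}
|L\widehat Y|\leq\Lambda\left(R|\widehat Y|+|\widehat Z|\right),\qquad|L\widehat Z|\leq\Lambda R\left(|\widehat Y|+|\partial\widehat Y|+|\widehat Z|\right).
\end{equation}
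Let $\varphi$ be given by Lemma \ref{lem:weight} for the open set $\{y\in B_1\mid|\widehat Y|+|\widehat Z|<2\epsilon\}$. Take $\psi\in C^\infty_0(B_4)$ with $0\leq\psi\leq1$, $\psi=1$ in $B_{4-1/M}$ and $|\partial\psi|\leq CM$. For $\tau\geq1$ define
\begin{gather*}
I_1=\tau\|\psi\widehat Y\|_\tau^2+\frac1{\tau M^2}\|\partial(\psi\widehat Y)\|_\tau^2,\qquad I_2=\|\psi\widehat Z\|_\tau^2,\\
I_0=\tau Me^{2\tau M}\epsilon^2+M^2 .
\end{gather*}
Apply Lemma \ref{lem:carleman} to each field of $\psi\widehat Y$ and $\psi\widehat Z$. The observation terms are bounded by $CI_0$. So are the terms containing $\partial\psi$, by \eqref{eq:norm} and because $\varphi\leq0$ on their support. From \eqref{eq:scaled} we obtain
\begin{equation*}
I_1\leq C\left(R^2I_1+I_2+I_0\right),\qquad\tau I_2\leq CR^2\left(\tau M^2I_1+I_2\right)+CI_0 .
\end{equation*}
The factor $\tau$ lost in estimating $\partial\widehat Y$ is exactly compensated by the factor $\tau$ gained on $\widehat Z$. Divide the second inequality by $\tau$ and insert it in the first. If $RM\leq c_1$ with $c_1$ small, we get $I_1+I_2\leq CI_0$. Since $\varphi\geq1$ in $B_2$,
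\begin{equation*}
\int_{B_2}|\widehat Y|^2+|\widehat Z|^2\leq C\left(\tau Me^{2\tau M}\epsilon^2+M^2e^{-2\tau}\right).
\end{equation*}
Choosing $\tau=|\log\epsilon|/(4M)$, we bound the integral by $CM^2\epsilon^{1/(2M)}$. If this value of $\tau$ is less than one, the same bound follows directly from \eqref{eq:norm}. Finally, a function which is bounded by one and has Lipschitz constant one in $B_2$ satisfies $\sup|f|^4\leq C\int_{B_2}|f|^2$. This proves \eqref{eq:local}.

\textit{Step 2: iteration.} Let
\begin{equation*}
R_0=\min\left\{\frac{c_1}{M(\pi)},\ \frac14\dist(G,\partial G_1)\right\},\qquad\theta_0=\frac1{8M(\pi)} .
\end{equation*}
For every $R\leq R_0$, the set $G$ can be covered by at most $C_*R^{-2}$ disks of radius $R$ with centers in $G$. Put $\delta=|E|/C_*\leq\pi$ and $R=R_0(\delta/\pi)^{m_0}$, so that $R\leq c_1/M(\delta)$. One of the disks, say $B_R(x_0)$, meets $E$ in a set of measure at least $\delta R^2$. Therefore \eqref{eq:local} holds for it, with $M=M(\delta)$.

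We now use Step 1 with $\delta=\pi$. For $x\in G$ and $R\leq r\leq R_0$ it gives
\begin{equation*}
\sup_{B_{2r}(x)}\left(|Y|+|Z|\right)\leq CR^{-1}\Big(\sup_{B_r(x)}\left(|Y|+|Z|\right)\Big)^{\theta_0}.
\end{equation*}
We first double the radius around $x_0$ until it reaches $R_0$. Then we move along a chain of disks of radius $R_0$, with centers in $G$ at consecutive distances at most $R_0$. Every point of $G$ is reached in at most $N\leq C+\log_2(1/R)$ steps. Hence
\begin{equation*}
\sup_G\left(|Y|+|Z|\right)\leq\left(CR^{-1}\right)^{1/(1-\theta_0)}\,CMR^{-1}\,\epsilon^{\theta_0^N/(8M)} .
\end{equation*}
Both $M$ and $R^{-1}$ are comparable to $|E|^{-m_0}$, and $\theta_0^N\geq cR^{\log_2(1/\theta_0)}$. The assertion follows, with $m$ depending only on $m_0$ and $\theta_0$.
\end{proof}

\section{Vibrating shells} \label{sec:vibr}

The triangular structure is not disturbed by inertia. Let $\varrho\in C^\infty(\overline\Omega)$ be a positive mass density.

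\begin{theo} \label{theo:modes}
Assume \eqref{eq:thin}. Let $\varpi\in\R$, and let $U\in\V(\Omega)$ satisfy
\begin{equation*}
a(U,U')=\varpi^2\int_\Omega\varrho\,U\cdot U'\,dS
\end{equation*}
for all smooth $U'$ with compact support. If $U$ vanishes on a set of positive measure, then $U=0$ in $\Omega$.
\end{theo}

\begin{proof}
By ellipticity, $U$ is smooth in $\Omega$. The two equations in \eqref{eq:equil} acquire a multiple of $u$ and of $w$, respectively. So the proof of Proposition \ref{prop:structure} remains valid, with $|\Sigma|$ replaced by $|\Sigma|+|U|$ and $|\partial\Sigma|$ by $|\partial\Sigma|+|\partial U|$.

Regard $U$ as a triple of scalar functions $U^i$, its Cartesian components. Then
\begin{equation*}
\nabla_\alpha\nabla_\beta U\cdot n=\rho_{\alpha\beta},\qquad
\nabla_\alpha\nabla_\beta U\cdot\partial_\sigma X=g_{\sigma\tau}\dot\Gamma^\tau_{\alpha\beta}-b_{\alpha\beta}\,\partial_\sigma U\cdot n .
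\end{equation*}
Consequently $|\partial^2U|\leq C(|\Sigma|+|\partial\Sigma|+|\partial U|)$. Add the fields $(U^i,0)$ to $Y$ and the fields $\partial U^i$ to $Z$, all with matrix $I$. The enlarged pair is again a triangular system. At the density points of $\{U=0\}$ all derivatives of $U$ vanish, and so do $Y$ and $Z$. Proposition \ref{prop:tri}, with $\epsilon\to0$, shows that $U=0$ in every sufficiently large domain $G\subset\subset\Omega$.
\end{proof}

\begin{cor}
Assume \eqref{eq:thin}. Let $\beta\in L^\infty(\Omega)$ be nonnegative and not almost everywhere zero. Let $\V_0$ be the space of clamped displacements, with $u\in H^1_0$ and $w\in H^2_0$. Then the energy of every finite energy solution $U(t)\in\V_0$ of
\begin{equation*}
\int_\Omega(\varrho\,\partial_t^2U+\beta\,\partial_tU)\cdot U'\,dS+a(U,U')=0,\qquad U'\in\V_0,
\end{equation*}
tends to zero as $t\to\infty$.
\end{cor}

\begin{proof}
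The form $a$ is coercive on $\V_0$ \cite{BC76}, and $\V_0$ is compactly embedded in $L^2$. The problem therefore defines a contraction semigroup on $\V_0\times L^2$, whose generator is invertible and has compact resolvent. By \cite{AB88}, such a semigroup tends strongly to zero if the generator has no purely imaginary eigenvalue. Let $i\varpi\neq0$ be such an eigenvalue, with mode $U$. Testing the equation with $\overline U$ and taking imaginary parts, we find $\beta U=0$. Then $\re U$ and $\im U$ satisfy the assumptions of Theorem \ref{theo:modes}, so that $U=0$.
\end{proof}

\end{document}
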